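\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\weak}{\rightsquigarrow}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\title{A short proof of the limit theorems for relevant changes\\
in the spatiotemporal mean function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dette and Quanz constructed pivotal tests for the hypothesis that a change in the
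mean of a spatiotemporal process does not exceed a given threshold. We give a short,
self-contained proof of the underlying limit theorems, for the fully functional
statistic and for the statistic based on principal components. The change point is
localized in a single step, by a triangle inequality and the ergodic theorem, and the
only weak limit theorem we use is the martingale functional central limit theorem in
the plane. Gaussian approximations in function spaces, weighted maximal inequalities
and expansions of individual eigenfunctions are not needed. The results hold under
weaker assumptions than the original ones.
\end{abstract}

\medskip
\noindent Keywords: change point analysis, functional time series, relevant
hypotheses, self-normalization, martingale approximation

\noindent AMS Subject classification: 62M10, 62R10, 60F17

\section{Introduction}\label{sec1}

Temperature records and similar environmental data are often stored as one curve per
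station and per day or year. This leads to observations
\[
X_j(s,t),\qquad s\in S,\quad t\in[0,1],\quad j=1,\dots,n,
\]
where $S$ is a finite set of locations. Tests for an arbitrary change in the mean of
such a sequence were developed by \citet{berkes2009} and \citet{ars} for one location,
and by \citet{gromenko} for several. \citet{dq} asked instead whether the size of the
change exceeds a threshold. They measured this size by the norm of the change, or by
the norm of its projection on the leading principal components, and obtained pivotal
tests by self-normalization \citep{shao,dkv}. For related tests concerning eigensystems
and the supremum norm see \citet{dk} and \citet{bastian}.

The main result of \citet{dq}, their Theorem 3.1, is the weak convergence of a
sequential estimator of the squared norm of the change, computed at an estimated change
point. Their Theorem 4.2 is the counterpart for principal components. The proofs build
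on the Gaussian approximation in $L^2$ of \citet{bhr}, a logarithmically weighted maximal
inequality of \citet{ars}, a rate for the change point estimator and a joint limit
theorem adapted from \citet{dkv}, and an expansion of sequential eigenfunctions adapted
from \citet{adr}. The closest earlier work is \citet{dkv}, who treat the fully
functional statistic for one location by the same method.

In this paper we prove both theorems without any of these results. Three observations
make this possible.
\begin{itemize}
\item[(1)] The estimated change point is a least squares split. Hence the mean of the
observations that it puts on the wrong side is closer to the wrong fitted mean than to
the right one. This forces their average error to be large, and by the ergodic theorem
there can be only $O_\p(1)$ of them. No preliminary consistency argument is needed.
\item[(2)] Moving $O_\p(1)$ observations has a negligible effect, by a deterministic
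bound. What remains is, to first order, a sum of real random variables over two
disjoint blocks. In the function space we need bounds on partial sums, but not their
limit distribution.
\item[(3)] The second statistic depends on the eigenfunctions only through one spectral
projection, whose linearization has a globally quadratic error. The weight $\lambda^2$
in the statistic cancels the growth of this error on short subsamples.
\end{itemize}
The tools are classical, and our contribution is the way they are combined. The
martingale decomposition in Lemma \ref{lem1} is due to \citet{gordin}; see \citet{dm}
for martingale approximation in Hilbert spaces. The rate $O_\p(1)$ is well known for
least squares change points and is usually derived from H\'ajek--R\'enyi inequalities
\citep{bai,lm}; see \citet{ars} for functional data. Our derivation uses the nearest
centre condition of $k$-means clustering \citep{lloyd}. The perturbation bound follows
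\citet{kato} and \citet[Lemma 1]{kl}, and projections were used in place of
eigenfunctions in self-normalized tests by \citet{vdd}.

Section \ref{sec2} contains the model. The results for the two statistics are stated
in Sections \ref{sec3} and \ref{sec4} and proved in the appendix. The tests themselves
are unchanged, so we refer to \citet{dq} for simulations and a data example.

\section{Relevant changes: model and assumptions}\label{sec2}

Let $\Hs=L^2(S\times[0,1])$, with inner product
$\ip{f,g}=\sum_{s\in S}\int_0^1 f(s,t)g(s,t)\,\mathrm dt$ and norm $\|\cdot\|$. We
write $\ip{\cdot,\cdot}_2$ and $\|\cdot\|_2$ for the inner product and norm of
$L^2((S\times[0,1])^2)$, put $(f\otimes g)(x,y)=f(x)g(y)$, and identify kernels with
their integral operators. For a random element $Y$ let
$\|Y\|_{L^p}=(\E\|Y\|^p)^{1/p}$.

Fix an i.i.d.\ sequence $\{\zeta_j\}_{j\in\mathbb Z}$ in a measurable space and an
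independent copy $\{\zeta_j^*\}_{j\in\mathbb Z}$. For a measurable map $F$ into a
separable Hilbert space, let
\[
Y_j=F(\zeta_j,\zeta_{j-1},\dots),\qquad
Y_{0,m}=F(\zeta_0,\dots,\zeta_{1-m},\zeta^*_{-m},\zeta^*_{-m-1},\dots).
\]
Following \citet{hk}, we call $\{Y_j\}$ \emph{$L^p$-approximable} if it is centered,
$\|Y_0\|_{L^p}<\infty$ and $\sum_{m\ge1}\|Y_0-Y_{0,m}\|_{L^p}<\infty$. This property is
preserved by sums and by continuous linear maps.

\begin{ass}\label{ass1}
There are $\mu,\delta\in\Hs$, $\vartheta_0\in(0,1)$ and $L^2$-approximable sequences
$\{\eta^{(1)}_j\}$, $\{\eta^{(2)}_j\}$ in $\Hs$ such that, with $k_0=\fl{n\vartheta_0}$,
\[
X_j=\begin{cases}\mu+\eta_j^{(1)},& j\le k_0,\\
\mu+\delta+\eta_j^{(2)},& j>k_0.\end{cases}
\]
\end{ass}

\citet{dq} require moments of order $p+\psi$ and $\sum_m b_m^{1/\kappa}<\infty$, where
$b_m=\E\|\eta^{(\ell)}_0-\eta^{(\ell)}_{0,m}\|^{p+\psi}$, $\psi\in(0,1)$ and
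$\kappa>p+\psi$. They take $p=2$ in their Section 3 and $p=4$ in their Section 4. These
conditions imply $L^p$-approximability, because
$\|\eta^{(\ell)}_0-\eta^{(\ell)}_{0,m}\|_{L^p}\le b_m^{1/(p+\psi)}\le b_m^{1/\kappa}$
as soon as $b_m\le1$.

\section{The fully functional statistic}\label{sec3}

Given $\Delta>0$, consider the hypotheses $H_0:\|\delta\|^2\le\Delta$ and
$H_1:\|\delta\|^2>\Delta$. For a trimming constant $\varepsilon\in(0,1/2)$, the change
point is estimated by $\hat\vartheta_n=\hat k/n$, where
\begin{equation}\label{khat}
\hat k=\argmax_{\fl{n\varepsilon}+1\le k\le n-\fl{n\varepsilon}}\ \frac{k(n-k)}{n^2}
\Big\|\frac1k\sum_{j=1}^kX_j-\frac1{n-k}\sum_{j=k+1}^nX_j\Big\|^2
\end{equation}
and ties are broken arbitrarily. For $\lambda\in[0,1]$ define the blocks
\[
I_1(\lambda,k)=\{1,\dots,\fl{\lambda k}\},\qquad
I_2(\lambda,k)=\{k+1,\dots,k+\fl{\lambda(n-k)}\}
\]
and, with $k=\fl{n\vartheta}$,
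\[
D_n(\lambda,\vartheta)=\frac1k\sum_{j\in I_1(\lambda,k)}X_j
-\frac1{n-k}\sum_{j\in I_2(\lambda,k)}X_j .
\]
Let $K_\ell=\sum_{h\in\mathbb Z}\E[\eta_0^{(\ell)}\otimes\eta_h^{(\ell)}]$ be the
long-run covariance kernels, which exist by \eqref{cov} below, and put
$\bar K=K_1/\vartheta_0+K_2/(1-\vartheta_0)$. Throughout, $\B$ is a standard Brownian
motion and $\weak$ is weak convergence in $\ell^\infty([0,1])$. The main result is
Theorem 3.1 of \citet{dq}.

\begin{thm}\label{main}
Let Assumption \ref{ass1} hold, $\delta\neq0$ and
$\vartheta_0\in(\varepsilon,1-\varepsilon)$. Then, both for $\vartheta=\vartheta_0$ and
for $\vartheta=\hat\vartheta_n$,
\[
\sqrt n\,\big\{\|D_n(\lambda,\vartheta)\|^2-\lambda^2\|\delta\|^2\big\}_{\lambda\in[0,1]}
\weak\tau_{\delta,\vartheta_0}\{\lambda\B(\lambda)\}_{\lambda\in[0,1]},
\qquad \tau_{\delta,\vartheta_0}^2=4\ip{\bar K,\delta\otimes\delta}_2 .
\]
\end{thm}

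To obtain a test, fix a probability measure $\nu$ on $(0,1)$ and $\alpha\in(0,1)$. For a
process $T$ on $[0,1]$ let
\[
\mathbb V(T)=\Big(\int\big(T(\lambda)-\lambda^2T(1)\big)^2\,\mathrm d\nu(\lambda)\Big)^{1/2}.
\]
Put $\mathbb V_0=\mathbb V(\{\lambda\B(\lambda)\})$, and let $q$ be the
$(1-\alpha)$-quantile of $\B(1)/\mathbb V_0$. With
$T_n(\lambda)=\|D_n(\lambda,\hat\vartheta_n)\|^2$, the null hypothesis is rejected if
\begin{equation}\label{test}
T_n(1)>\Delta+q\,\mathbb V(T_n).
\end{equation}

\begin{thm}\label{test1}
Let Assumption \ref{ass1} hold and $\vartheta_0\in(\varepsilon,1-\varepsilon)$. The
probability of \eqref{test} converges to $0$ if $\|\delta\|^2<\Delta$, to $\alpha$ if
$\|\delta\|^2=\Delta$ and $\tau^2_{\delta,\vartheta_0}>0$, and to $1$ if
$\|\delta\|^2>\Delta$.
\end{thm}

\begin{rem}
In \citet{dq} the condition $\vartheta_0\in(\varepsilon,1-\varepsilon)$ is not repeated
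in Theorem 3.1, but it is imposed in their formulas (3.2) and (3.3). Our proof for
$\vartheta=\vartheta_0$ does not use it. For $\vartheta=\hat\vartheta_n$ it cannot be
dropped: if $\vartheta_0<\varepsilon$, then
$\|D_n(1,\hat\vartheta_n)\|\le(\vartheta_0/\varepsilon)\|\delta\|+o_\p(1)$.
\end{rem}

\section{The statistic based on principal components}\label{sec4}

Let $c^{(\ell)}=\E[\eta_0^{(\ell)}\otimes\eta_0^{(\ell)}]$ and
$c=\vartheta_0c^{(1)}+(1-\vartheta_0)c^{(2)}$. Fix $d\in\mathbb N$ and an orthonormal
basis $\{w_j\}$ of eigenfunctions of $c$ with eigenvalues $\tau_j$, such that
$\tau_1\ge\dots\ge\tau_{d+1}$ are the $d+1$ largest. The size of the change is now
measured by $\theta_d=\sum_{k=1}^d\ip{\delta,w_k}^2$.

\begin{ass}\label{ass2}
Assumption \ref{ass1} holds, both error sequences are $L^4$-approximable, and
$\gamma:=\tau_d-\tau_{d+1}>0$.
\end{ass}

This is weaker than Assumptions 4.1 and 4.2 of \citet{dq}, which also require the
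leading eigenvalues to be distinct. Let $\hat c^{(\ell)}_\lambda$ be the sample
covariance kernel of $\{X_j:j\in I_\ell(\lambda,\hat k)\}$, centered at the mean of this
block and normalized by its length. It is zero for an empty block. Let
$\hat w_{1,\lambda},\dots,\hat w_{d,\lambda}$ be orthonormal eigenfunctions for the $d$
largest eigenvalues of
\[
\hat c_\lambda=\hat\vartheta_n\hat c^{(1)}_\lambda+(1-\hat\vartheta_n)\hat c^{(2)}_\lambda .
\]
To describe the limit, put
\[
w=\sum_{k\le d}\ip{\delta,w_k}w_k,\qquad
f=\sum_{k\le d}\sum_{j>d}\frac{\ip{\delta,w_k}\ip{\delta,w_j}}{\tau_k-\tau_j}\,w_k\otimes w_j
\]
and
\begin{equation}\label{xi}
\xi_j^{(1)}=\ip{\eta^{(1)}_j\otimes\eta^{(1)}_j-c^{(1)},f}_2-\frac{\ip{\eta_j^{(1)},w}}{\vartheta_0},
\qquad
\xi_j^{(2)}=\ip{\eta^{(2)}_j\otimes\eta^{(2)}_j-c^{(2)},f}_2+\frac{\ip{\eta_j^{(2)},w}}{1-\vartheta_0}.
\end{equation}

\begin{thm}\label{pca}
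Let Assumption \ref{ass2} hold, $\delta\ne0$ and
$\vartheta_0\in(\varepsilon,1-\varepsilon)$. Then, both for $\vartheta=\vartheta_0$ and
for $\vartheta=\hat\vartheta_n$,
\[
\sqrt n\,\Big\{\sum_{k=1}^d\ip{D_n(\lambda,\vartheta),\hat w_{k,\lambda}}^2
-\lambda^2\theta_d\Big\}_{\lambda\in[0,1]}
\weak\sigma_{cp}\{\lambda\B(\lambda)\}_{\lambda\in[0,1]},
\]
where $\sigma_{cp}^2=4\big(\vartheta_0s_1^2+(1-\vartheta_0)s_2^2\big)$ and
$s_\ell^2=\sum_{h\in\mathbb Z}\Cov(\xi_0^{(\ell)},\xi_h^{(\ell)})$.
\end{thm}

\begin{thm}\label{test2}
Let Assumption \ref{ass2} hold, $\vartheta_0\in(\varepsilon,1-\varepsilon)$ and
$T_n(\lambda)=\sum_{k=1}^d\ip{D_n(\lambda,\hat\vartheta_n),\hat w_{k,\lambda}}^2$. The
probability of \eqref{test} converges to $0$ if $\theta_d<\Delta$, to $\alpha$ if
$\theta_d=\Delta$ and $\sigma_{cp}^2>0$, and to $1$ if $\theta_d>\Delta$.
\end{thm}

\begin{rem}
These are Theorems 4.2 and 4.3 of \citet{dq}, with a corrected formula for the variance.
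Their kernel $f$ differs from ours by an antisymmetric kernel, which does not affect
\eqref{xi}. Write
$u_j^{(\ell)}=\ip{\eta^{(\ell)}_j\otimes\eta^{(\ell)}_j,f}_2$,
$A_\ell=\sum_h\Cov(u_0^{(\ell)},u_h^{(\ell)})$ and
$B_\ell=\sum_h\Cov(u_0^{(\ell)},\ip{\eta_h^{(\ell)},w})$. Then
\[
\sigma_{cp}^2=4\big(\vartheta_0A_1-2B_1+(1-\vartheta_0)A_2+2B_2\big)+4\ip{\bar K,w\otimes w}_2 .
\]
The formula displayed in the arXiv version of \citet{dq} has the factors $2$ and $1$ in
place of $4$ and $4$, and the opposite sign in front of $B_2$. As a check, take
$\delta=w_1$. Then $f=0$ and $w=\delta$, so the statistic has the same linear term as
the fully functional one, and its limiting variance must be
$\tau^2_{\delta,\vartheta_0}$; their display gives a quarter of this. The decision rule
does not involve $\sigma_{cp}$. Their Theorem 4.1, an auxiliary logarithmic rate for
$\hat c_\lambda$, is not needed here and is not reproved.
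\end{rem}

\appendix
\section{Appendix: proofs}

All order symbols are uniform in $\lambda\in[0,1]$, and $n$ is assumed to be large. We
write $I_\ell=I_\ell(\lambda,k_0)$ and $\hat I_\ell=I_\ell(\lambda,\hat k)$. The error of
$X_j$ is denoted by $\eta_j$, and $\bar X_I$, $\bar\eta_I$ are averages over an index
set $I$.

\subsection{Two preliminary results}

Besides Doob's inequality and Birkhoff's ergodic theorem, we use the martingale
functional central limit theorem in the following form
\citep[Theorem 7.1.4]{ek}; see also \citet[Theorem 2.1(i)]{whitt}.

\begin{quote}\itshape
Let $\{e_j\}$ be martingale differences in $\mathbb R^2$. Suppose that for each $t>0$ we
have $n^{-1/2}\E\max_{j\le nt}\|e_j\|\to0$ and
$n^{-1}\sum_{j\le nt}e_je_j^\top\to t\Sigma$ in probability. Then
$\{n^{-1/2}\sum_{j\le nt}e_j\}_{t\ge0}$ converges weakly to a Brownian motion with
covariance matrix $\Sigma$.
\end{quote}
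As the limit is continuous, the convergence holds for the uniform norm on $[0,1]$. We
also note that identically distributed variables $Z_j$ with $\E\|Z_1\|^2<\infty$ satisfy
\begin{equation}\label{max}
\E\max_{j\le n}\|Z_j\|^2\le\sqrt n+n\,\E\big[\|Z_1\|^2\,\mathbf 1\{\|Z_1\|^2>\sqrt n\}\big]=o(n).
\end{equation}

\begin{lem}\label{lem1}
Let $\{Y_j\}$ be $L^2$-approximable and $S_m=Y_1+\dots+Y_m$.
\begin{itemize}
\item[(1)] $\max_{m\le n}\|S_m\|=O_\p(\sqrt n)$.
\item[(2)] Almost surely, $S_m/m\to0$ and $(Y_0+Y_{-1}+\dots+Y_{1-m})/m\to0$.
\item[(3)] If $Y_j=(\xi_j^{(1)},\xi_j^{(2)})\in\mathbb R^2$ and
$s_\ell^2=\sum_{h\in\mathbb Z}\Cov(\xi^{(\ell)}_0,\xi^{(\ell)}_h)$, then
\[
\frac1{\sqrt n}\Big\{\sum_{j\in I_1}\xi_j^{(1)}+\sum_{j\in I_2}\xi_j^{(2)}\Big\}_{\lambda\in[0,1]}
\weak\big(\vartheta_0s_1^2+(1-\vartheta_0)s_2^2\big)^{1/2}\,\B .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\F_j=\sigma(\zeta_i:i\le j)$ and $a_m=\|Y_0-Y_{0,m}\|_{L^2}$. Since $Y_{0,m}$ is
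centered and independent of $\F_{-m}$, we have $\|\E[Y_0\mid\F_{-m}]\|_{L^2}\le a_m$. By
stationarity,
\begin{equation}\label{cov}
\|\E[Y_0\otimes Y_m]\|_2\le\|Y_0\|_{L^2}\,a_m\qquad(m\ge1),
\end{equation}
and the series $g_j=\sum_{m\ge1}\E[Y_{j+m}\mid\F_j]$ converges in $L^2$. As
$\E[Y_j+g_j\mid\F_{j-1}]=g_{j-1}$, the variables $e_j=Y_j+g_j-g_{j-1}$ are martingale
differences, and
\begin{equation}\label{gordin}
S_m=\sum_{j=1}^me_j+g_0-g_m .
\end{equation}
The sequences $\{Y_j\}$, $\{g_j\}$ and $\{e_j\}$ are square integrable Bernoulli shifts,
so they are stationary and ergodic in both time directions. By \eqref{max},
$\max_{m\le n}\|g_0-g_m\|=o_\p(\sqrt n)$.

(1) Doob's inequality gives $\E\max_{m\le n}\|\sum_{j\le m}e_j\|^2\le4n\E\|e_0\|^2$.

(2) For an orthogonal projection $\Pi$ of finite rank, Birkhoff's theorem, applied to
$\Pi Y_j$ and to $\|Y_j-\Pi Y_j\|$, gives
$\limsup_m\|S_m\|/m\le\E\|Y_0-\Pi Y_0\|$ almost surely. The right side can be made
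arbitrarily small. The same argument applies backwards in time.

(3) By \eqref{max} and Birkhoff's theorem, the martingale limit theorem applies with
$\Sigma=\E[e_0e_0^\top]$. So $n^{-1/2}S_{\fl{nt}}$ converges to a Brownian motion
$(W_1,W_2)$ with covariance matrix $\Sigma$. The matrix $n^{-1}\E[S_nS_n^\top]$ tends to
$\Sigma$ by \eqref{gordin} and to $\sum_h\E[Y_0Y_h^\top]$ by \eqref{cov}, whence
$\Sigma_{\ell\ell}=s_\ell^2$. The right endpoints of $I_1$ and $I_2$ differ by at most
one from $\fl{n\lambda\vartheta_0}$ and $\fl{n(\vartheta_0+\lambda(1-\vartheta_0))}$,
which is negligible by \eqref{max}. The process in (3) therefore converges to
\[
W_1(\lambda\vartheta_0)+\big[W_2(\vartheta_0+\lambda(1-\vartheta_0))-W_2(\vartheta_0)\big].
\]
The two terms depend on the increments of $(W_1,W_2)$ over $[0,\vartheta_0]$ and over
$[\vartheta_0,1]$, respectively. Thus they are independent Brownian motions in $\lambda$,
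with variance parameters $\vartheta_0s_1^2$ and $(1-\vartheta_0)s_2^2$.
\end{proof}

Let $M_n=\max_{j\le n}\|X_j\|$, and let $R_n$ be the maximum of $\|\sum_{j\in I}\eta_j\|$
over all intervals $I\subset\{1,\dots,n\}$. Applying \eqref{max} and Lemma \ref{lem1}(1)
to both error sequences, we obtain
\begin{equation}\label{MR}
M_n=o_\p(\sqrt n),\qquad R_n=O_\p(\sqrt n).
\end{equation}

\begin{lem}\label{lem2}
If Assumption \ref{ass1} holds, $\delta\ne0$ and
$\vartheta_0\in(\varepsilon,1-\varepsilon)$, then $L_n:=|\hat k-k_0|=O_\p(1)$.
\end{lem}

\begin{proof}
Let $Q(k,a,b)=\sum_{j\le k}\|X_j-a\|^2+\sum_{j>k}\|X_j-b\|^2$. By the analysis of variance
identity, $\min_{a,b}Q(k,a,b)$ is the total sum of squares minus $n$ times the criterion
in \eqref{khat}. So if $\hat a$ and $\hat b$ are the means of $X_1,\dots,X_{\hat k}$ and
$X_{\hat k+1},\dots,X_n$, then $(\hat k,\hat a,\hat b)$ minimizes $Q$ over the range of
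$k$ in \eqref{khat} and all $a,b\in\Hs$. This range contains $k_0$, hence
\[
Q(\hat k,\hat a,\hat b)\le Q(k_0,\hat a,\hat b).
\]
Suppose that $\hat k>k_0$ and put $J=\{k_0+1,\dots,\hat k\}$. Cancelling common terms
leaves $\sum_{j\in J}\|X_j-\hat a\|^2\le\sum_{j\in J}\|X_j-\hat b\|^2$, that is,
$\|\bar X_J-\hat a\|\le\|\bar X_J-\hat b\|$. By the triangle inequality,
\[
\|\hat a-\hat b\|\le2\|\bar X_J-\hat b\| .
\]
Put $\rho_n=R_n/\fl{n\varepsilon}=o_\p(1)$. Then $\hat b$ is within $\rho_n$ of
$\mu+\delta$, and $\hat a$ is within $\rho_n$ of $\mu+\delta-(k_0/\hat k)\delta$, where
$k_0/\hat k\ge\varepsilon$. Since $\bar X_J=\mu+\delta+\bar\eta_J$, we get
\begin{equation}\label{key}
\varepsilon\|\delta\|-2\rho_n\le2\|\bar\eta_J\|+2\rho_n .
\end{equation}
If $\hat k<k_0$, take $J=\{\hat k+1,\dots,k_0\}$ and exchange the roles of $\hat a$ and
$\hat b$. As $(n-k_0)/(n-\hat k)\ge\varepsilon$, we obtain \eqref{key} again.

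Let $\beta=\varepsilon\|\delta\|/6$. If $\hat k\neq k_0$ and $\rho_n\le\beta$, then
\eqref{key} shows that $\|\bar\eta_J\|\ge\beta$. The interval $J$ has length $L_n$ and
either starts at $k_0+1$ or ends at $k_0$. By stationarity, for every $N\ge1$,
\[
\p(L_n>N)\le\p(\rho_n>\beta)
+\p\Big(\sup_{m>N}\Big\|\frac1m\sum_{j=1}^m\eta^{(2)}_j\Big\|\ge\beta\Big)
+\p\Big(\sup_{m>N}\Big\|\frac1m\sum_{j=1}^m\eta^{(1)}_{1-j}\Big\|\ge\beta\Big).
\]
The first term tends to $0$ as $n\to\infty$. The other two do not depend on $n$ and tend
to $0$ as $N\to\infty$, by Lemma \ref{lem1}(2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $(n_1,n_2)=(k_0,n-k_0)$ and $(\hat n_1,\hat n_2)=(\hat k,n-\hat k)$. Each endpoint
of $I_\ell(\lambda,k)$ moves by at most one when $k$ does, so the symmetric difference of
$\hat I_\ell$ and $I_\ell$ has at most $2L_n$ elements. Therefore
\[
\Big\|\frac1{\hat n_\ell}\sum_{j\in\hat I_\ell}X_j-\frac1{n_\ell}\sum_{j\in I_\ell}X_j\Big\|
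\le\frac{2L_nM_n}{\hat n_\ell}+n_\ell M_n\Big|\frac1{\hat n_\ell}-\frac1{n_\ell}\Big|
\le\frac{3L_nM_n}{\fl{n\varepsilon}}=o_\p(n^{-1/2})
\]
by Lemma \ref{lem2} and \eqref{MR}. Moreover, $|I_\ell|/n_\ell=\lambda+O(1/n)$ and
$k_0=n\vartheta_0+O(1)$. For both choices of $\vartheta$ it follows that
\begin{equation}\label{U}
U_n:=D_n(\lambda,\vartheta)+\lambda\delta
=\frac1{n\vartheta_0}\sum_{j\in I_1}\eta_j^{(1)}
-\frac1{n(1-\vartheta_0)}\sum_{j\in I_2}\eta_j^{(2)}+o_\p(n^{-1/2}).
\end{equation}
In particular, $\|U_n\|=O_\p(n^{-1/2})$ by \eqref{MR}. Expanding the square gives
\begin{align*}
\sqrt n\big(\|D_n(\lambda,\vartheta)\|^2-\lambda^2\|\delta\|^2\big)
&=-2\lambda\sqrt n\,\ip{U_n,\delta}+\sqrt n\,\|U_n\|^2\\
&=\frac{2\lambda}{\sqrt n}\Big(\sum_{j\in I_1}\frac{-\ip{\eta_j^{(1)},\delta}}{\vartheta_0}
+\sum_{j\in I_2}\frac{\ip{\eta_j^{(2)},\delta}}{1-\vartheta_0}\Big)+o_\p(1).
\end{align*}
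Now apply Lemma \ref{lem1}(3). Here
$s_1^2=\ip{K_1,\delta\otimes\delta}_2/\vartheta_0^2$ and
$s_2^2=\ip{K_2,\delta\otimes\delta}_2/(1-\vartheta_0)^2$, so that
$4(\vartheta_0s_1^2+(1-\vartheta_0)s_2^2)=\tau^2_{\delta,\vartheta_0}$. \qed

\subsection{Proof of Theorem \ref{test1}}\label{sec:test}

If $\delta=0$, then
$\|D_n(\lambda,\hat\vartheta_n)\|\le(\|\mu\|+2R_n)/\fl{n\varepsilon}=o_\p(1)$. Thus
$T_n(1)$ and $\mathbb V(T_n)$ are $o_\p(1)$, and the probability of \eqref{test} tends
to $0$.

Let $\delta\ne0$. Subtracting a multiple of $\lambda^2$ from $T_n$ does not change
$\mathbb V(T_n)$. By Theorem \ref{main} and the continuous mapping theorem,
$\sqrt n\,(T_n(1)-\|\delta\|^2,\mathbb V(T_n))$ converges in distribution to
$\tau_{\delta,\vartheta_0}(\B(1),\mathbb V_0)$. In particular
$T_n(1)-q\mathbb V(T_n)\to\|\delta\|^2$ in probability, which settles the cases
$\|\delta\|^2\ne\Delta$. The variable $\mathbb V_0$ is a function of the bridge
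$\B(\lambda)-\lambda\B(1)$, so it is independent of $\B(1)$. It is almost surely
positive, by Fubini's theorem. Hence $\B(1)/\mathbb V_0$ has a continuous distribution
function. If $\|\delta\|^2=\Delta$ and $\tau_{\delta,\vartheta_0}>0$, the probability of
\eqref{test} therefore tends to $\p(\B(1)>q\mathbb V_0)=\alpha$. \qed

\subsection{Proof of Theorems \ref{pca} and \ref{test2}}

We linearize the spectral projection and the covariance estimator separately. Let $P$
be the orthogonal projection on the span of $w_1,\dots,w_d$, so that $P\delta=w$ and
$\ip{\delta,P\delta}=\theta_d$.

\begin{lem}\label{lem3}
Let $\gamma>0$. Let $c+E$ be a symmetric, nonnegative definite kernel, and let $\tilde P$
be the projection on any $d$ orthonormal eigenfunctions for its $d$ largest eigenvalues.
Then, with a constant $C$ depending only on $c$, $d$ and $\delta$,
\[
\|(\tilde P-P)\delta\|\le C\|E\|_2,\qquad
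\big|\ip{\delta,(\tilde P-P)\delta}-2\ip{E,f}_2\big|\le C\|E\|_2^2 .
\]
\end{lem}

\begin{proof}
For $\|E\|_2>\gamma/4$ both bounds are trivial, because projections have norm at most one
and $\|f\|_2\le\|\delta\|^2/\gamma$. Let $\|E\|_2\le\gamma/4$, and let $\Gamma$ be the
circle in $\mathbb C$ with diameter $[\tau_d-\gamma/2,\tau_1+\gamma/2]$. By Weyl's
inequality the ordered eigenvalues of $c+E$ and $c$ differ by at most $\gamma/4$, so
$\Gamma$ encloses exactly the $d$ largest of each. On $\Gamma$, the resolvent
$r=(z-c)^{-1}$ has operator norm at most $2/\gamma$. The Riesz formula and the Neumann
series give, in operator norm,
\[
\tilde P=\frac1{2\pi i}\oint_\Gamma(z-c-E)^{-1}\,\mathrm dz
=P+\frac1{2\pi i}\oint_\Gamma rEr\,\mathrm dz+O(\|E\|_2^2).
\]
This implies the first bound. For the second, insert
$r\delta=\sum_j\ip{\delta,w_j}w_j/(z-\tau_j)$, which converges uniformly on $\Gamma$. The
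integral $\frac1{2\pi i}\oint_\Gamma(z-\tau_k)^{-1}(z-\tau_j)^{-1}\mathrm dz$ equals
$1/(\tau_k-\tau_j)$ if $k\le d<j$, and it vanishes if $j,k\le d$ or $j,k>d$. As $E$ is
symmetric, the linear term contributes $2\ip{E,f}_2$ to $\ip{\delta,\tilde P\delta}$.
\end{proof}

\begin{lem}\label{lem4}
Under the assumptions of Theorem \ref{pca}, the sequences
$\{\eta_j^{(\ell)}\otimes\eta_j^{(\ell)}-c^{(\ell)}\}$ are $L^2$-approximable, and
\[
G_n:=\lambda(\hat c_\lambda-c)
=\frac1n\sum_{\ell=1}^2\sum_{j\in I_\ell}\big(\eta_j^{(\ell)}\otimes\eta_j^{(\ell)}-c^{(\ell)}\big)
+o_\p(n^{-1/2}).
\]
\end{lem}

\begin{proof}
The first claim follows from
$\|x\otimes x-y\otimes y\|_2\le\|x-y\|(\|x\|+\|y\|)$ and the Cauchy--Schwarz inequality.
Also $M_n^2=o_\p(\sqrt n)$, by \eqref{max} applied to $\|\eta_j^{(\ell)}\|^2$.

Let $V(I)=\sum_{j\in I}(X_j-\bar X_I)\otimes(X_j-\bar X_I)$, with $V(\emptyset)=0$. Then
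\[
n\lambda\hat c_\lambda-\sum_{\ell=1}^2V(\hat I_\ell)
=\sum_{\ell=1}^2\big(\lambda\hat n_\ell-|\hat I_\ell|\big)\,\hat c^{(\ell)}_\lambda
\]
has norm at most $8M_n^2$. Adding an index $j$ to a nonempty set $I$ changes $V(I)$ by
$\frac{|I|}{|I|+1}(X_j-\bar X_I)\otimes(X_j-\bar X_I)$ \citep{welford}, which has norm at
most $4M_n^2$, and $V$ vanishes on singletons. Hence
$\|V(\hat I_\ell)-V(I_\ell)\|_2\le8L_nM_n^2$. By Lemma \ref{lem2},
\[
n\lambda\hat c_\lambda=\sum_{\ell=1}^2V(I_\ell)+o_\p(\sqrt n)
=\sum_{\ell=1}^2\Big(\sum_{j\in I_\ell}\eta^{(\ell)}_j\otimes\eta^{(\ell)}_j
-|I_\ell|\,\bar\eta_{I_\ell}\otimes\bar\eta_{I_\ell}\Big)+o_\p(\sqrt n).
\]
Since $n\lambda c=\sum_\ell|I_\ell|c^{(\ell)}+O(1)$, it remains to show that
$|I_\ell|\|\bar\eta_{I_\ell}\|^2=o_\p(\sqrt n)$. By stationarity it suffices to bound
$\max_{m\le n}\|S_m\|^2/m$, where $S_m=\sum_{j=1}^m\eta_j^{(\ell)}$. Splitting at
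$m=n^{1/4}$ and using parts (1) and (2) of Lemma \ref{lem1}, we find
\[
\max_{m\le n}\frac{\|S_m\|^2}{m}
\le n^{1/4}\sup_{m\ge1}\frac{\|S_m\|^2}{m^2}
+\max_{m\le n}\|S_m\|\,\sup_{m>n^{1/4}}\frac{\|S_m\|}{m}=o_\p(\sqrt n).\qedhere
\]
\end{proof}

Now let $\hat P$ be the projection on the span of
$\hat w_{1,\lambda},\dots,\hat w_{d,\lambda}$. With $U_n$ from \eqref{U},
\begin{align*}
\sum_{k=1}^d\ip{D_n(\lambda,\vartheta),\hat w_{k,\lambda}}^2-\lambda^2\theta_d
&=\lambda^2\ip{\delta,(\hat P-P)\delta}-2\lambda\ip{U_n,\hat P\delta}+\ip{U_n,\hat PU_n}\\
&=2\lambda\big(\ip{G_n,f}_2-\ip{U_n,w}\big)+O\big(\|G_n\|_2^2+\|U_n\|^2\big).
\end{align*}
In the second step we used Lemma \ref{lem3} with $E=\hat c_\lambda-c$, for which
$\lambda E=G_n$. The constant in the remainder is deterministic and does not depend on
$\lambda$. By Lemmas \ref{lem4} and \ref{lem1}(1) we have $\|G_n\|_2=O_\p(n^{-1/2})$, so
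the remainder is $O_\p(1/n)$. Inserting the expansions of $G_n$ and $U_n$, we see that
$\sqrt n$ times the left side equals
\[
\frac{2\lambda}{\sqrt n}\Big(\sum_{j\in I_1}\xi_j^{(1)}+\sum_{j\in I_2}\xi_j^{(2)}\Big)+o_\p(1),
\]
with the $L^2$-approximable variables \eqref{xi}. Theorem \ref{pca} follows from
Lemma \ref{lem1}(3).

Finally, the process $T_n$ in Theorem \ref{test2} satisfies
$0\le T_n(\lambda)\le\|D_n(\lambda,\hat\vartheta_n)\|^2$, which settles the case
$\delta=0$. For $\delta\ne0$, the argument of Section \ref{sec:test} applies with
Theorem \ref{pca}, $\theta_d$ and $\sigma_{cp}$ in place of Theorem \ref{main},
$\|\delta\|^2$ and $\tau_{\delta,\vartheta_0}$. \qed

\end{document}
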